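\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{tmain}{Theorem~\ref{t:main}}
\newtheorem*{tsub}{Theorem~\ref{t:subsets}}
\newtheorem*{treg}{Theorem~\ref{t:regular}}
\newtheorem*{texa}{Theorem~\ref{t:examples}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iH}{\mathcal{H}}
\newcommand{\iM}{\mathcal{M}}
\newcommand{\iR}{\mathcal{R}}
\newcommand{\Sig}{\boldsymbol{\Sigma}^1_2}
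\newcommand{\ub}{\overline{\dim}_B\,}
\newcommand{\lb}{\underline{\dim}_B\,}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{Packing dimensions of microsets and microsets of subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A78, 28A80; Secondary 28A05, 03E15}
\keywords{microset, packing dimension, Hausdorff dimension, Assouad dimension, lower dimension, projective set}

\begin{abstract}
A \emph{microset} of a compact set $K\subset\R^d$ is a Hausdorff limit of sets $(\lambda_nK+u_n)\cap[0,1]^d$, $\lambda_n\geq1$, that meets $(0,1)^d$. Balka, Elekes, and Kiss determined which sets of Hausdorff or box dimensions the microsets of a compact set can have.

We settle the case of packing dimension: a non-empty set $B\subset[0,d]$ occurs if and only if it belongs to the projective class $\Sig$ and contains its infimum and supremum. In particular, it need not be analytic. The Hausdorff dimensions can be prescribed at the same time, as any analytic set with the same minimum and maximum.

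We also prescribe the dimensions inside an arbitrary compact set $K$. For instance, every analytic set with minimum $0$ and maximum below the Assouad dimension of $K$ is the set of Hausdorff dimensions of the microsets of a compact subset of $K$. This may fail if the maximum equals the Assouad dimension.
\end{abstract}
\maketitle

\section{Introduction}

Microsets, which go back to Furstenberg \cite{Fu}, record everything that can be seen in a compact set under unlimited magnification. We follow the conventions of \cite{BEK}. The remaining notions are defined in Section~\ref{s:prel}.

\begin{definition}
Let $K\subset\R^d$ be compact. A compact set $E$ meeting $(0,1)^d$ is a \emph{microset} of $K$ if $(\lambda_nK+u_n)\cap[0,1]^d\to E$ in the Hausdorff metric for some $\lambda_n\geq1$ and $u_n\in\R^d$.
\end{definition}

\begin{notation}
Let $\iM_K$ be the family of microsets of $K$. The symbol $\dim$ stands for any of the Hausdorff, lower box, upper box, and packing dimensions $\dim_H$, $\lb$, $\ub$, and $\dim_P$. Put
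\[
\iR_{\dim}(K)=\{\dim E: E\in\iM_K\}.
\]
For Hausdorff and packing dimension we write $\iR_H(K)$ and $\iR_P(K)$.
\end{notation}

The extreme points of these sets are the lower dimension $\dim_LK$ and the Assouad dimension $\dim_AK$, see \cite[Theorems~1.1 and~2.4]{FHKY} and \cite[Theorem~5.1]{Fu}.

\begin{theorem}[Fraser--Howroyd--K\"aenm\"aki--Yu, Furstenberg]\label{t:ends}
For every non-empty compact set $K\subset\R^d$ we have $\min\iR_{\dim}(K)=\dim_LK$ and $\max\iR_{\dim}(K)=\dim_AK$.
\end{theorem}

By \cite[Theorem~1.3]{FHKY}, every $F_\sigma$ subset of $[0,d]$ with a minimum and a maximum is of the form $\iR_H(K)$. The full answer for three of the four dimensions is \cite[Theorem~3.12]{BEK}.

\begin{theorem}[Balka--Elekes--Kiss]\label{t:BEK}
Let $\dim$ be $\dim_H$, $\lb$, or $\ub$. A non-empty set $A\subset[0,d]$ equals $\iR_{\dim}(K)$ for some compact $K\subset\R^d$ if and only if $A$ is analytic and has a minimum and a maximum. One can also ensure that $\dim_HE=\ub E$ for all $E\in\iM_K$.
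\end{theorem}

Analyticity comes from the Borel measurability of the dimension, which fails for $\dim_P$ by a theorem of Mattila and Mauldin \cite{MM}. This led to \cite[Problems~5.3 and~5.4]{BEK}.

\begin{question}[Balka--Elekes--Kiss]
Must $\iR_P(K)$ be analytic? Must the packing dimensions of the members of a compact family of compact sets form an analytic set? Which sets are of the form $\iR_P(K)$?
\end{question}

Our main result, proved in Section~\ref{s:packing}, answers these questions. It also shows that $\iR_H(K)$ and $\iR_P(K)$ are related only through their extreme points. A set is $\Sig$ if it is a projection of a coanalytic set.

\begin{tmain}[Main Theorem]
For $d\geq1$ and non-empty sets $A,B\subset[0,d]$ the following are equivalent:
\begin{enumerate}
\item Some compact set $K\subset\R^d$ satisfies $\iR_H(K)=A$ and $\iR_P(K)=B$;
\item $A$ is analytic, $B$ is $\Sig$, and the two sets have a common minimum and a common maximum.
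\end{enumerate}
\end{tmain}

\begin{corollary}\label{c:packing}
A non-empty set $B\subset[0,d]$ equals $\iR_P(K)$ for some compact $K\subset\R^d$ if and only if $B$ is $\Sig$ and contains its infimum and supremum. Each such $B$ is also the set of packing dimensions of a compact family of compact sets.
\end{corollary}

There are non-analytic $\Sig$ sets, so the first two questions have negative answers. Whether $\iR_P(K)$ is always Lebesgue measurable is even independent of ZFC, since this is the case for $\Sig$ sets \cite[Chapters~25 and~26]{J}.

The problem that Balka, Elekes, and Kiss regard as their most ambitious asks for a version of Theorem~\ref{t:BEK} inside a given set \cite[Problem~5.1]{BEK}.

\begin{problem}[Balka--Elekes--Kiss]\label{p:BEK}
Given a compact set $K\subset\R^d$, which sets are of the form $\iR_H(C)$ with $C\subset K$ compact?
\end{problem}

The closest earlier result we know is due to Chen, Wu, and Wu \cite{CWW}: the Assouad dimensions of the subsets of $K$ take every value in $[0,\dim_AK]$, and their lower dimensions take every value in $[0,\dim_LK]$. This prescribes one extreme point of $\iR_H(C)$. In Section~\ref{s:subsets} we prescribe the whole set.

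\begin{tsub}
Let $K\subset\R^d$ be a non-empty compact set, and let $A\subset[0,d]$ have minimum $a$ and maximum $b$. Assume one of the following:
\begin{enumerate}[(i)]
\item $a=0$ and $b<\dim_AK$;
\item $a<\dim_LK$ and $d-1\leq b<\dim_AK$;
\item $b<\dim_LK$.
\end{enumerate}
Then $A=\iR_{\dim}(C)$ for some compact $C\subset K$ if and only if $A$ is analytic (for $\dim_H$, $\lb$, $\ub$), respectively $\Sig$ (for $\dim_P$). If $A$ is analytic, we can also ensure that $\dim_HE=\ub E$ for all $E\in\iM_C$.
\end{tsub}

On the line the condition $d-1\leq b$ is empty. Applying the theorem to subsets of $K$, we solve Problem~\ref{p:BEK} there apart from borderline cases.

\begin{corollary}
Let $K\subset\R$ be compact, and let $\Delta\subset\R^2$ be the set of pairs $(\dim_LC,\dim_AC)$ with $C\subset K$ non-empty and compact. Let $A$ be analytic with minimum $a$ and maximum $b$. Then $A=\iR_H(C)$ for some compact $C\subset K$ if $(a,b)$ is an interior point of $\Delta$, and for no such $C$ if $(a,b)\notin\Delta$.
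\end{corollary}

For Ahlfors regular sets, and somewhat more generally, the solution is complete.

\begin{treg}
Let $K\subset\R^d$ be compact with $\dim_LK=\dim_AK=s$. A non-empty set $A$ equals $\iR_H(C)$ for some compact $C\subset K$ if and only if $A$ is an analytic subset of $[0,s]$ with a minimum and a maximum.
\end{treg}

One might hope that the conditions $a\leq\dim_LK$ and $b\leq\dim_AK$ always suffice. Section~\ref{s:examples} shows that they do not. None of the strict inequalities in Theorem~\ref{t:subsets} can be relaxed, and the condition $d-1\leq b$ cannot be omitted.

\begin{texa}
\leavevmode
\begin{enumerate}
\item There is a compact $K\subset\R$ with $0<\dim_LK<\dim_AK$ such that no compact $C\subset K$ has $\iR_H(C)=\{0,\dim_AK\}$ or $\iR_H(C)=\{\dim_LK\}$.
\item There are a compact $K\subset\R^3$ and numbers $0<a<b$ with $a<\dim_LK$ and $b<\dim_AK$ such that no compact $C\subset K$ has $\iR_H(C)=\{a,b\}$.
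\end{enumerate}
\end{texa}

From \cite{BEK} we take a representation of analytic sets and the use of long balanced words. Placing a dense sequence of model sets at widely separated scales is an idea of \cite{FHKY}, and the regular subtrees that secure the minimum are built as in \cite{CWW}. The cases of Problem~\ref{p:BEK} that we leave unsolved are discussed in Section~\ref{s:open}.

\section{Preliminaries}\label{s:prel}

We use the maximum norm. Write $B(z,r)$ for closed balls, $Q=[0,1]^d$, and $Q^\circ=(0,1)^d$. A set is \emph{$\rho$-separated} if its points are at least $\rho$ apart. Let $N_\rho(F)$ be the least number of balls of radius $\rho$ covering $F$. Then $\dim_AK$ is the infimum of those $s$ for which $N_\rho(K\cap B(z,r))(\rho/r)^s$ is bounded for $z\in K$ and $0<\rho<r\leq1$, and $\dim_LK$ is the supremum of those $s$ for which it is bounded away from zero. All four dimensions denoted by $\dim$ lie between $\dim_H$ and $\ub$, and $\dim_H$ and $\dim_P$ are countably stable, see \cite{BP,Fa}. The class $\Sig$ contains the analytic and coanalytic sets, and is closed under countable unions, countable intersections, and projections \cite[Section~37]{Ke}.

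The next fact is immediate from the definition of the Hausdorff metric.

\begin{fact}\label{f:sandwich}
If $F_n\to F$ and $F_n\cap Q\to E$, then $F\cap Q^\circ\subset E\subset F\cap Q$.
\end{fact}

\begin{definition}
Fix a real number $M\geq2$. By a \emph{tree} we mean a rooted tree $T$ of bounded degree in which every vertex $v$ has $\deg v\geq1$ children, a \emph{centre} $c_v\in\R^d$, and a \emph{radius} $r_v>0$, such that each child $u$ of $v$ satisfies
\[
|c_u-c_v|\leq r_v\quad\text{and}\quad r_v/M^2\leq r_u\leq r_v/M.
\]
The edge $vu$ is \emph{exceptional} if $r_u\neq r_v/M$. The root has level $0$, and $T_v$ is the tree formed by $v$ and its descendants. The centres along a ray converge to its \emph{endpoint}. The \emph{cylinder} $[v]\subset B(c_v,2r_v)$ consists of the endpoints of the rays through $v$, and $[T]$ is the cylinder of the root.

We call $T$ \emph{uniform} if it has no exceptional edges and, for some $c>0$, distinct vertices of level $n$ always have centres at least $cM^{-n}$ apart. We call $T$ \emph{separated} if the centres of distinct children of any $v$ are at least $10r_v/M$ apart and, uniformly, paths of length $n$ contain $o(n)$ exceptional edges. In a separated tree $\deg v\leq M^d$ and
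\begin{equation}\label{e:sep}
\dist([v],[T]\setminus[v])\geq6r_v.
\end{equation}
\end{definition}

Consider a sequence of trees with uniformly bounded degrees and root centres, whose root radii stay in a compact subset of $(0,\infty)$. A subsequence converges level by level, together with any labels taken from a finite set, and then the cylinders converge in the Hausdorff metric. A \emph{limit tree} of $T$ is a limit of homothetic images of trees $T_{v_n}$.

\begin{fact}\label{f:limit}
Let $T$ be a separated tree whose root has radius at most $1/6$.
\begin{enumerate}
\item Let $\Phi_n$ be homotheties with ratios $\lambda_n\geq1$ and $\Phi_n([T])\cap Q\to E$. Then there are vertices $v_n$ such that, along a subsequence, $\Phi_n(T_{v_n})\to T'$ and $[T']\cap Q^\circ\subset E\subset[T']\cap Q$. We may replace the $v_n$ by ancestors at bounded distance.
\item For every limit tree $T'$, a homothetic copy of $[T']$ is a microset of $[T]$.
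\end{enumerate}
\end{fact}

\begin{proof}
For (1) let $v_n$ be a deepest vertex with $r_{v_n}\geq1/\lambda_n$ whose cylinder meets $\Phi_n^{-1}(Q)$, or the root if there is none. Then $\lambda_nr_{v_n}$ stays in a compact subset of $(0,\infty)$. By \eqref{e:sep} we have $\Phi_n([T])\cap Q=\Phi_n([v_n])\cap Q$, so Fact~\ref{f:sandwich} applies. For (2) map $B(c_{v_n},3r_{v_n})$ onto $Q$ and use \eqref{e:sep}.
\end{proof}

For a ray $\xi=(v_0,v_1,\dots)$ put $h_n(\xi)=\frac1n\sum_{i<n}\log_M\deg v_i$.

\begin{lemma}\label{l:dim}
Let $T$ be a uniform or separated tree.
\begin{enumerate}
\item Level $n$ has at most $M^{n\max_\xi h_n(\xi)}$ vertices.
\item The endpoints of the rays with $\limsup_nh_n\leq t$ form a set of packing dimension at most $t$.
\item $\dim_H[T]\geq\inf_\xi\liminf_nh_n(\xi)$ and $\dim_P[T]\geq\inf_\xi\limsup_nh_n(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give distance $M^{-n}$ to two rays that split at level $n$. Under either assumption, a set of rays has the same dimensions as the set of its endpoints. The probability measure that divides the mass of each vertex equally among its children gives $v_n$ the mass $M^{-nh_n(\xi)}$. This proves (1). Statements (2) and (3) are the standard bounds in terms of the local dimensions of this measure, see \cite[Section~1.4]{BP} and \cite[Proposition~2.3]{Fa}.
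\end{proof}

The following is a form of Furstenberg's argument, compare \cite[Lemma~2.4.4]{BP}.

\begin{lemma}\label{l:Fu}
Let $N_j\to\infty$, and let $Z_j\subset Q$ be $1/N_j$-separated sets such that $\liminf_j\log\#Z_j/\log N_j>t>0$. Along a subsequence there are dyadic cubes $Q_j$ of side $\rho_j$ such that $N_j\rho_j\to\infty$ and the sets $Z_j\cap Q_j$, rescaled so that $Q_j$ becomes $Q$, converge to a set $Z$ with $\dim_HZ\geq t$.
\end{lemma}

\begin{proof}
Fix $h\geq1$. Call a dyadic cube of side $\rho$ \emph{light} if its part of $Z_j$ can be covered by dyadic subcubes of sides $\rho'\in[2^{-h}\rho,\rho/2]$ with $\sum(\rho'/\rho)^t\leq1$. If all dyadic cubes of side at least $2^h/N_j$ are light, iteration covers $Z_j$ by at most $N_j^t$ cubes of side less than $2^h/N_j$. This is impossible for large $j$. So for each $h$ we may choose $j$ and a cube of side at least $2^h/N_j$ that is not light. Let $Z$ be a limit of the rescaled sets as $h\to\infty$. If $\dim_HZ<t$, then a neighbourhood of $Z$ in $Q$ is covered by finitely many proper dyadic subcubes of sides $\rho'$ with $\sum(\rho')^t\leq1$. The chosen cubes would then be light for large $h$.
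\end{proof}

\section{Range of packing dimensions of microsets}\label{s:packing}

In this section we prove Theorem~\ref{t:main}. We start with a coding device, which is used again in Section~\ref{s:subsets}.

\subsection{Programs for $\Sig$ sets}

Fix $0\leq a\leq b$. We want a set that has a prescribed packing dimension, unless a certain infinite search succeeds, in which case the dimension jumps to $b$. A microset may show only a small part of the set, so the search has to be restarted near every point that contributes to the prescribed dimension.

\begin{definition}
A \emph{program} is a pair $\Pi=(\{t_k\}_{k\geq1},R)$, where $\{t_k\}$ is a convergent sequence in $[a,b]$ and $R\subset2^{<\omega}$. A \emph{witness} is a sequence $\zeta\in2^\omega$ with infinitely many initial segments in $R$. Put $\val\Pi=b$ if there is a witness, and $\val\Pi=\lim t_k$ otherwise.

A program is run in \emph{stages} $k=1,2,\dots$, each beginning with one of the \emph{moves} $0$, $1$, and \emph{pause}. There is a \emph{state} in $\{*\}\cup2^{<\omega}$, initially $*$. A pause keeps the state. In state $*$, the move $0$ keeps the state and the move $1$ changes it to the empty word. In state $z\in2^{<\omega}$, the move $i\in\{0,1\}$ changes it to $z^\frown i$.

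A stage is \emph{regular} if its move is $0$, made in state $*$. It is \emph{boosted} if its move is not a pause and leads to a state in $R$. Otherwise it is \emph{idle}. The \emph{rate} $\tau_k$ of stage $k$ is $t_k$, $b$, or a fixed \emph{idle rate} in $[0,a]$, respectively.
\end{definition}

\begin{lemma}\label{l:code}
Let $B$ be a $\Sig$ set with minimum $a$ and maximum $b$. There are programs $\Pi_x$ $(x\in2^\omega)$ such that $\{\val\Pi_x:x\in2^\omega\}=B$ and the first $k$ stages of $\Pi_x$ depend only on $x\restriction k$. If $B$ is analytic, all these programs can have $R=\emptyset$.
\end{lemma}

\begin{proof}
For analytic $B$, \cite[Lemma~3.8]{BEK} gives $\varphi\colon2^{<\omega}\to[0,\infty)$ such that $\lim_k\varphi(x\restriction k)$ exists for all $x$ and these limits form the set $B$. Let $t_k$ be the point of $[a,b]$ nearest to $\varphi(x\restriction k)$.

In general $B$ is the projection of a coanalytic subset of $[a,b]\times2^\omega$, and this space is a continuous image of $2^\omega$. Hence $B=f(Y)$ with $Y\subset2^\omega$ coanalytic and $f\colon2^\omega\to[a,b]$ continuous. The set $2^\omega\setminus Y$ is the projection of a set $G=\bigcap_mU_m$, where $2^\omega\times2^\omega=U_0\supset U_1\supset\dots$ are open. For words $s,z$ of length $n$, let $m(s,z)$ be the largest $m\leq n$ such that $U_m$ contains all extensions of $(s,z)$. Then $m(x\restriction n,\zeta\restriction n)$ is non-decreasing in $n$, and it is unbounded exactly when $(x,\zeta)\in G$. Let $R_x$ consist of the words $z$ of any length $n\geq1$ with
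\[
m(x\restriction n,z)>m(x\restriction(n-1),z\restriction(n-1)).
\]
Let $\Pi_x$ be given by $R_x$ and $t_k=f((x\restriction k)^\frown00\dots)$. There is a witness if and only if $x\notin Y$. So $\val\Pi_x=f(x)$ for $x\in Y$, and $\val\Pi_x=b\in B$ otherwise.
\end{proof}

\begin{definition}
Let $T$ be a uniform or separated tree, and let $0=e_0<e_1<\dots$ be integers. Suppose that the vertices of the levels $e_1,e_2,\dots$ are labelled by moves, and that all three moves occur at level $e_k$ below each vertex of level $e_{k-1}$. Given a program $\Pi$, every ray $\xi$ then has rates $\tau_k(\xi)$. We say that $T$ \emph{executes} $\Pi$ if for every ray $\xi$ and every vertex $v$ on it
\begin{equation}\label{e:exec}
\limsup_nh_n(\xi)\leq\limsup_k\tau_k(\xi)\leq\dim_P[v].
\end{equation}
A \emph{star vertex} is the root, or a labelled vertex after whose move the state is $*$.
\end{definition}

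Pauses serve to control the part of a microset that lies on $\partial Q$, by way of condition (G) below.

\begin{lemma}\label{l:values}
Let $T$ execute $\Pi$, and let $E\subset\R^d$ satisfy the following for all large $k$.
\begin{enumerate}
\item[(G)] If a vertex $u$ of level $e_k$ is labelled $0$ or $1$ and $[u]$ meets $E$, then $[g]\subset E$ for some vertex $g$ of level $e_k$ that is labelled pause and has the same ancestor of level $e_{k-1}$ as $u$.
\end{enumerate}
Then $\dim_P(E\cap[T])$ equals $\val\Pi$ or is at most $a$. It equals $\val\Pi$ if $E$ contains the cylinder of a star vertex.
\end{lemma}

\begin{proof}
If a ray has infinitely many boosted stages, its states increase to a witness. Therefore $\limsup\tau_k\leq\val\Pi$ on all rays, and $\dim_P[T]\leq\val\Pi$ by \eqref{e:exec} and Lemma~\ref{l:dim}. Through each star vertex there is a ray with $\limsup\tau_k=\val\Pi$: continue with $1,\zeta(0),\zeta(1),\dots$ if there is a witness $\zeta$, and with $0,0,\dots$ otherwise. By \eqref{e:exec} this proves the last assertion.

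If a ray ending in $E$ has infinitely many regular stages, then (G) gives a star vertex $g$ with $[g]\subset E$. If such a ray has infinitely many boosted stages, then (G) gives $[g]\subset E$ where the state at $g$ is an initial segment of a witness, so $\dim_P[g]\geq b=\val\Pi$. In the remaining case all rays ending in $E$ are eventually idle, and $\dim_P(E\cap[T])\leq a$ by Lemma~\ref{l:dim}.
\end{proof}

\subsection{The proof of the Main Theorem}

\begin{theorem}[Main Theorem]\label{t:main}
For $d\geq1$ and non-empty sets $A,B\subset[0,d]$ the following are equivalent:
\begin{enumerate}
\item Some compact set $K\subset\R^d$ satisfies $\iR_H(K)=A$ and $\iR_P(K)=B$;
\item $A$ is analytic, $B$ is $\Sig$, and the two sets have a common minimum and a common maximum.
\end{enumerate}
\end{theorem}

\begin{proof}
For $(1)\Rightarrow(2)$, by Theorems~\ref{t:ends} and~\ref{t:BEK} we only have to show that $\iR_P(K)$ is $\Sig$. By \cite[Lemma~2.8.1]{BP}, a compact set $E$ has $\dim_PE>q$ if and only if there are a rational $q'>q$ and a non-empty compact $F\subset E$ with $\ub(F\cap U)\geq q'$ for all basic open sets $U$ meeting $F$. This condition on $(E,F)$ is Borel, so $\{E:\dim_PE>q\}$ is analytic, see also \cite{MM}. The family $\iM_K$ is $F_\sigma$, as its members meeting a given compact subset of $Q^\circ$ form a compact family. Now $t\in\iR_P(K)$ if and only if
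\[
\exists E\in\iM_K\ \ \forall q\in\mathbb{Q}\ \ (t>q\Leftrightarrow\dim_PE>q),
\]
and the closure properties of $\Sig$ apply.

For $(2)\Rightarrow(1)$, let $a$ and $b$ be the common minimum and maximum. If $a=b$, Theorem~\ref{t:BEK} applies, so assume $a<b$. Take programs $\Pi_x$ for $B$ and programs $\Pi'_x$ with $R=\emptyset$ for $A$ from Lemma~\ref{l:code}. The idle rate is $a$.

Our trees are uniform with $M=2$. Their vertices are dyadic subcubes of $Q$, with the lowest corner as centre and the side as radius. Each vertex \emph{reads} a letter. On reading $1$ it keeps all $2^d$ children, and on reading $0$ only the child with the same lowest corner. Thus $h_n(\xi)$ is $d$ times the frequency of $1$ among the first $n$ letters read along $\xi$. For $c\in\{a,b\}$, the \emph{$c$-block} $W_c(\ell)$ is the word with letters $\lfloor ic/d\rfloor-\lfloor(i-1)c/d\rfloor$, $1\leq i\leq\ell$. The number of ones in any of its subwords of length $n$ is within $1$ of $nc/d$.

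Let $\ell_k=(k!)^3$. In stage $k$ of the tree $T^P_x$ a ray reads
\begin{equation}\label{e:word}
111\ W_a(\ell_k)\ W_b(m)\ W_a((k+1)\ell_k-m).
\end{equation}
The first three letters divide the current cube into subcubes indexed by $\{0,\dots,7\}^d$. Label $(3,\dots,3)$ by $0$, label $(4,\dots,4)$ by $1$, and label the others pause. The program $\Pi_x$ now gives the rate $\tau_k$, and we choose the integer $m\in[k,k\ell_k]$ for which $(a\ell_k+bm)/(\ell_k+m)$ is nearest to $\tau_k$.

The earlier stages have total length $o(\ell_k)$. Hence, uniformly over the rays, $h_n=a+o(1)$ at the end of the first block, $h_n=\tau_k+o(1)$ at the end of the second, and
\[
a-o(1)\leq h_n\leq\max\{\tau_{k-1},\tau_k\}+o(1)
\]
throughout stage $k$. The same holds in the subtree of rays through a given vertex that make a given sequence of moves, since there $nh_n$ changes by $O(k)$. By Lemma~\ref{l:dim}, the tree $T^P_x$ executes $\Pi_x$, and all its cylinders have Hausdorff dimension $a$.

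The tree $T^H_x$ is defined likewise, except that $a$ and $b$ are interchanged in \eqref{e:word} and in the choice of $m$, and all rays use the number $t_k$ of $\Pi'_x$ in place of $\tau_k$. All its rays read the same word, with $\liminf h_n=\val\Pi'_x$ and $\limsup h_n=b$. So its cylinders have Hausdorff dimension $\val\Pi'_x$ and packing dimension $b$.

Let $\{x_j\}$ be dense in $2^\omega$. \emph{Run} number $2j-1$ consists of the first $j$ stages of $T^P_{x_j}$, and run number $2j$ of the first $j$ stages of $T^H_{x_j}$. We build a tree $T$ by performing the runs one after another, each one afresh below every vertex of its starting level. Before run $i$, all rays read an $a$-block that is $i$ times as long as the first $i$ runs together. Thus $h_n\to a$ uniformly in $T$. Set $K=[T]$.

Let $E=\lim\Phi_n(K)\cap Q$ be a microset, where $\Phi_n$ has ratio $\lambda_n$, and put $m_n=\lfloor\log_2\lambda_n\rfloor$. The set $V_n$ of vertices of level $m_n$ whose cylinders meet $\Phi_n^{-1}(Q)$ has bounded size. Along a subsequence the trees $\Phi_n(T_v)$, $v\in V_n$, converge to trees $T_1,\dots,T_l$, and Fact~\ref{f:sandwich} gives
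\begin{equation}\label{e:sand}
F\cap Q^\circ\subset E\subset F\cap Q,\quad\text{where }F=[T_1]\cup\dots\cup[T_l].
\end{equation}
In particular, $E$ contains a cylinder of some $T_i$. All this remains true if $m_n$ is changed by a bounded amount. Passing to a subsequence, we are in one of three cases.

\emph{Case 1: $m_n$ is bounded.} Then $\dim_HE=\dim_PE=a$.

\emph{Case 2: $m_n\to\infty$ and $m_n$ is the starting level of a run.} We may assume that these runs are of the same kind and that their parameters converge to some $x$. Then either all $T_i$ are homothetic to $T^H_x$, or all are homothetic to $T^P_x$. In the first case $\dim_HE=\val\Pi'_x$ and $\dim_PE=b$.

In the second case $\dim_HE=a$, and we check (G) for each $T_i$. Let $u$ be labelled $0$ or $1$, let $p\in[u]\cap E$, and suppose that the cube three levels above $u$ has side less than $1/2$. Among its $8^d$ subcubes take the one whose index in coordinate $j$ is $7$ if $p_j\leq1/2$, and $0$ otherwise. It is labelled pause and lies in $Q^\circ$, so its cylinder lies in $E$ by \eqref{e:sand}. Lemma~\ref{l:values} gives $\dim_PE\in\{a,\val\Pi_x\}$.

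\emph{Case 3: the distance from $m_n$ to the starting levels tends to infinity.} Fix $h$. We claim that for large $n$ all rays through $V_n$ read the same letters on the levels $m_n,\dots,m_n+h$. A letter can depend on the ray only in the last two blocks of \eqref{e:word}. Suppose that one of our levels lies there, in a stage $k$ whose labelled vertices have level $e$. Then $k$ is large and $m_n\geq e+\ell_k-h$. Since $a<d$, the block $W_a(\ell_k)$ starts with $0$, so distinct cylinders of level $e$ are at least $2^{-e-1}>1/\lambda_n$ apart. Thus the vertices of $V_n$ have a common ancestor of level $e$, which determines the letters of the whole stage. This proves the claim.

So all rays of all $T_i$ read the same word. The blocks near level $m_n$ have lengths tending to infinity. Hence, apart from a finite initial part, this word is a limit of subwords of $c$-blocks for a single $c\in\{a,b\}$, and $\dim_HE=\dim_PE=c$.

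We have shown that $\iR_H(K)\subset A$ and $\iR_P(K)\subset B$. Conversely, given $x$, choose runs of one kind whose numbers tend to infinity and whose parameters tend to $x$. For each of them map a cube of the starting level onto $Q$. A subsequence yields a microset $E$ as in Case~2 that contains $[T^H_x]$, respectively $[T^P_x]$. In the first case $\dim_HE=\val\Pi'_x$. In the second case $\dim_PE=\val\Pi_x$ by Lemma~\ref{l:values}. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:packing}]
Necessity is contained in Theorem~\ref{t:main}. For sufficiency take $A=\{\min B,\max B\}$. The last assertion is trivial if $B$ is a singleton. Otherwise the microsets found at the end of the proof meet $[1/4,3/4]^d$, and the microsets meeting this cube form a compact family.
\end{proof}

\section{Microsets of subsets}\label{s:subsets}

This section contains the proofs of Theorems~\ref{t:subsets} and~\ref{t:regular}. Until the end of Subsection~\ref{ss:proof} we fix $K$, $a$, $b$, and one of the conditions (i)--(iii) of Theorem~\ref{t:subsets} that they satisfy. We assume $b>0$.

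There are two new difficulties. First, the thick parts of $K$ may be interrupted by long ranges of scales with no branching, and magnifying just before such ranges can create unwanted dimensions. We hide these by attaching, at almost every branching, a finite tree that becomes $b$-dimensional in every deep limit. Second, $\partial Q$ may cut slices of unwanted dimension out of our set. We prevent this by extra children, called guards, which play the role of the corner cubes in Section~\ref{s:packing}.

\subsection{Guards and hosts}

Let $\sigma\in\{-1,0,1\}^d\setminus\{0\}$. We say that $q$ \emph{$\sigma$-dominates $p$ with margin $\rho$} if $\sigma_i(q_i-p_i)>\rho$ whenever $\sigma_i\neq0$. For $F\subset\R^d$ let $\Sigma(F)$ be the set of those $\sigma$ for which a point of $F$ $\sigma$-dominates another one with margin $0$. If $F'$ is a limit of subsets of homothetic copies of $F$, then $\Sigma(F')\subset\Sigma(F)$.

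Let $\iH$ be the closure in the Hausdorff metric of the family of non-empty compact subsets of homothetic copies of $K$. It is closed under homotheties and under passing to non-empty compact subsets. In cases (i) and (ii) choose $H\in\iH$ with $\dim_AH>b$ for which $\Sigma=\Sigma(H)$ is minimal under inclusion. In case (iii) do the same with the requirement $\dim_LH>b$.

In case (ii) the set $\Sigma$ contains every $\sigma$. Otherwise it would miss some $\sigma\in\{-1,1\}^d$. The orthogonal projection along this $\sigma$ would be bi-Lipschitz on $H$, giving $\dim_AH\leq d-1\leq b$.

\begin{definition}
Fix $M$ and an integer $L\geq2$. A vertex $v$ is \emph{guarded} if its children are divided into $L$ \emph{main children} and some \emph{guards} so that, for every main child $u$ and every $\sigma\in\Sigma$, the centre of some guard $\sigma$-dominates $c_u$ with margin $10r_v/M$. As $\Sigma\neq\emptyset$, there is at least one guard.

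A \emph{host of type} $w\in2^n$ consists of the levels $0,\dots,n$ of a separated tree without exceptional edges, such that the inequalities required of the centres are strict and all vertices of level $i$ are guarded whenever $w(i)=1$. Level $n$ is its \emph{bottom}. Let $X$ be the set of types of hosts with centres in $H$.
\end{definition}

The set $X$ is closed under taking subwords. So the largest density of ones in a word of $X$ of length $n$ converges to its infimum over $n$, which we denote by $\beta$. Put $\theta=b/\log_ML$.

\begin{lemma}\label{l:hosts}
For every large enough $M$ there is an $L\geq M^b$ for which $\beta>\theta$. In case (iii) we can ensure that $X$ contains all words $1\dots1$.
\end{lemma}

\begin{proof}
First consider (i) and (ii). Let $b<b'<s=\dim_AH$ and $L=\lceil M^{b'}\rceil$. For large $M$ and all $\sigma\in\Sigma$ we have the following.
\begin{enumerate}
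\item[($\dagger$)] An $r/M$-separated subset of $H\cap B(z,r)$ in which no point $\sigma$-dominates another with margin $10r/M$ has at most $L$ points.
\end{enumerate}
Indeed, otherwise we apply Lemma~\ref{l:Fu}, with $t\in(b,b')$, to rescaled counterexamples with $M\to\infty$ and a fixed $\sigma$. The margins vanish in the limit. So we get $Z\in\iH$ with $\dim_AZ>b$ and $\Sigma(Z)\subset\Sigma\setminus\{\sigma\}$, contrary to the choice of $H$.

Let $Z_0\subset Z_1\subset\dots$ be maximal $M^{-i}$-separated subsets of $H$. Give the points of $Z_i$ radius $M^{-i}$, and give each point of $Z_{i+1}$ a parent in $Z_i$ at distance less than $M^{-i}$. Fix $\delta>0$. If $M$ is large, then every vertex has at most $D=M^{s+\delta}$ children, the number $L'=63^dL$ is at most $M^{b'+\delta}$, and $2\leq M^\delta$. Let $N(v,n)$ be the number of descendants of $v$ that are $n$ levels below it. As $\dim_AH=s$, for infinitely many $n$ some $v$ has $N(v,n)\geq M^{(s-\delta)n}$.

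We now count branching patterns, in the spirit of \cite{PST}. Let $X(v,n)$ be the set of $w\in2^n$ for which $v$ is the root of a subtree of depth $n$ whose vertices of level $i<n$ have $L'$ children if $w(i)=1$, and one child if $w(i)=0$. Writing $\|w\|$ for the number of ones, we have
\[
N(v,n)\leq\sum_{w\in X(v,n)}D^{\|w\|}(L')^{n-\|w\|}.
\]
This follows by induction on $n$. Indeed, suppose that $w\in X(u,n-1)$ for exactly $c\geq1$ children $u$ of $v$. Then either $L'\leq c\leq D$ and $1^\frown w\in X(v,n)$, or $c<L'$ and $0^\frown w\in X(v,n)$.

The sum has at most $2^n$ terms. So for infinitely many $n$ some $X(v,n)$ contains a word $w$ whose density $\varrho$ satisfies
\[
s-\delta\leq\delta+\varrho(s+\delta)+(1-\varrho)(b'+\delta),\quad\text{that is,}\quad\varrho\geq1-\frac{3\delta}{s-b'}.
\]
We thin out the corresponding subtree to a host. Among the $L'$ children of a branching vertex of radius $r$, choose greedily $3^dL$ whose distances exceed $10r/M$. On these, $\sigma$-domination with margin $10r/M$ is a strict partial order, with at most $L$ maximal elements by ($\dagger$). Take the maximal elements for all $\sigma\in\Sigma$ as guards, and $L$ of the other chosen children as main children. Thus $w\in X$, and $\beta>b/b'\geq\theta$ if $\delta$ is small.

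Now consider (iii). Let $b<b'<\dim_LH$ and $L=\lceil M^{b'}\rceil$. We claim that for some $c\in(0,1)$, all $\sigma\in\Sigma$, $z\in H$, and $r\leq1$, a point of $H\cap B(z,r)$ $\sigma$-dominates another one with margin $cr$. For a fixed large base $M_1$, each such ball contains the set $[T]\subset H$ of a separated tree $T$ with root radius $r/2$, no exceptional edges, and constant degree $\lceil M_1^{b'}\rceil$. If the claim fails for $\sigma$, a limit of such trees, rescaled, gives $Z\in\iH$ with $\dim_LZ\geq b'$ and $\Sigma(Z)\subset\Sigma\setminus\{\sigma\}$. This contradicts the choice of $H$.

Applying the claim to $B(z,r/2)$, we find $p,q\in H\cap B(z,r/2)$ such that $q$ $\sigma$-dominates all of $B(p,cr/4)\subset B(z,r)$ with margin $cr/4$. Given a vertex $v$, start from $B(c_v,r_v/2)$ and shrink the ball in this way once for each $\sigma\in\Sigma$. The points $q$ become guards. The final radius and all margins are at least a constant times $r_v$. So for large $M$ the margins exceed $10r_v/M$, and the final ball contains $L$ points of $H$ more than $10r_v/M$ apart, which become the main children. Hence all vertices can be guarded, and $\beta=1>\theta$.
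\end{proof}

Fix $M$ and $L$ as in the lemma so that $M^a$ is an integer and
\begin{equation}\label{e:room}
K\cap B(z,r)\text{ has a $20r/M$-separated subset of size $M^a$ for all $z\in K$, $r\leq1$}.
\end{equation}
This is possible since $a=0$ or $a<\dim_LK$. In case (iii) we use only hosts of type $1\dots1$.

\subsection{Schedules}

Next we select the levels at which to branch. They will have density about $\theta$, and from each of them it will be possible to start a new selection of density $\theta$.

Choose $\beta>\theta_0>\theta_1>\dots$ tending to $\theta$, and $\eta_k\in(0,1/4)$ with $\eta_{k+1}\leq\eta_k^2$ and $(1-3\eta_k)\theta_k\geq\theta_{k+1}$. Let $\delta_0=\beta-\theta_0$ and $\delta_{k+1}=\eta_k^2\delta_k/2$. Choose integers $P_k$ such that $N_k=P_{k+1}/P_k$ is an integer at least $\eta_k^{-2}$, and all words of $X$ of length $P_k$ have density at most $\beta+\delta_{k+1}$. Such a word is \emph{good of order $k$} if its density is at least $\beta-\delta_k$. Good words of every order exist.

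Fix a good word. A \emph{block of order $k$} is now an interval $[iP_k,(i+1)P_k)$ of its positions. It is \emph{good} or \emph{bad} according to the word it carries. If a proportion $f$ of the blocks of order $k$ in a good block of order $k+1$ are bad, then $\beta-\delta_{k+1}\leq\beta+\delta_{k+1}-f\delta_k$, so
\begin{equation}\label{e:bad}
f\leq\eta_k^2.
\end{equation}
Let $J_1,\dots,J_{N_k}$ be these blocks, from left to right. Call $J_i$ \emph{safe} if $i\leq(1-\eta_k)N_k$ and, for all $j\geq i$, at most $\eta_k(j-i+1)$ of $J_i,\dots,J_j$ are bad. Safe blocks are good. As in the proof of the maximal inequality, we can cover the indices violating the second condition, from left to right, by disjoint intervals in which the proportion of bad blocks exceeds $\eta_k$. By \eqref{e:bad} there are at most $\eta_kN_k$ such indices. So at least $(1-3\eta_k)N_k$ blocks are safe.

For each good block $I$ of order $k$ we choose a set $\Lambda(I)\subset I$ of size $\lceil\theta_kP_k\rceil$. For $k=0$ it consists of positions of ones. For $k>0$ it is a subset of the union of the sets $\Lambda(J)$ over the safe blocks $J\subset I$ of order $k-1$. This union is large enough because $(1-3\eta_{k-1})\theta_{k-1}\geq\theta_k$.

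\begin{definition}
Let $I$ be a good block of order $m$, let $p\in\Lambda(I)$, and let $I_0\subset\dots\subset I_m=I$ be the blocks containing $p$. For $k<m$ let $Y_k$ be the part of $I_{k+1}$ to the right of $I_k$. The \emph{plan} of $(p,I)$ consists of the good blocks of order $k-1$ contained in $Y_k$, for all $1\leq k<m$. The \emph{schedule} $S(p,I)$ is the union of the sets $\Lambda(J)$ over the blocks $J$ of the plan.
\end{definition}

\begin{lemma}\label{l:schedule}
The following hold uniformly in the word, in $I$, and in $p$.
\begin{enumerate}
\item $\max I-p$ tends to infinity with the order of $I$.
\item If $p+t$ lies in a block $J$ of the plan, then $\#J=o(t)$, and the order of $J$ tends to infinity with $t$.
\item Every interval of length $t$ contains at most $\theta t+o(t)$ elements of $S(p,I)$.
\item If $p+t\in I$, then $(p,p+t]$ contains at least $\theta t-o(t)$ elements of $S(p,I)$.
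\end{enumerate}
\end{lemma}

\begin{proof}
Each $I_k$ with $k<m$ is safe, so $\#Y_k\geq\eta_kP_{k+1}$. This gives (1). If $p+t\in Y_k$ with $k\geq1$, then
\begin{equation}\label{e:t}
\eta_{k-1}P_k\leq t\leq P_{k+1}\quad\text{and hence}\quad P_{k-1}\leq\eta_{k-1}t,
\end{equation}
which gives (2).

For (3) fix $j$. The blocks of the plan of order less than $j$ have total length at most $P_{j+1}$. The others contribute at most $\theta_jP_j+1$ elements to any block of order $j$. So we have the bound $(t/P_j+2)(\theta_jP_j+1)+P_{j+1}$ for every $j$.

For (4) let $p+t\in Y_k$ with $k$ large. As $I_k$ is safe, the bad blocks of order $k$ meeting $Y_k\cap(p,p+t]$ have total length at most $\eta_k(t+2P_k)$. By \eqref{e:bad}, the bad blocks of order $k-1$ inside the good ones have total length at most $\eta_{k-1}^2(t+P_k)$. So by \eqref{e:t} the plan covers all but $5\eta_{k-1}t$ points of $Y_k\cap(p,p+t]$. Likewise it covers all but $5\eta_{k-2}t$ points of $Y_{k-1}$. The block $I_{k-1}$ and the block of order $k-1$ containing $p+t$ have length $o(t)$. Thus all but $o(t)$ points of $(p,p+t]$ lie in blocks $J\subset(p,p+t]$ of the plan, and $\#\Lambda(J)\geq\theta\#J$ for each of them.
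\end{proof}

\subsection{Modules}

From now on the idle rate is $0$. Let $\Pi^b$ be the program with $t_k=b$ for all $k$ and $R=\emptyset$.

\begin{definition}
Take a host whose type is a good word, and prolong it below its bottom by rays with constant centres. Let $I$ be a good block, $p\in\Lambda(I)$, $v$ a vertex of level $p+1$, and $\Pi$ a program. Write $S(p,I)=\{s_1<s_2<\dots\}$. All vertices on these levels are guarded. The \emph{module} $T(v,I,\Pi)$ is a subtree rooted at $v$, defined by induction on the order of $I$. It consists of a \emph{trunk}, which contains $v$, and of smaller modules attached to the trunk. A trunk vertex $u$ is continued as follows.
\begin{enumerate}
\item[(M1)] If $u$ has level $s_{k!}$ with $k\geq1$, then all its children join the trunk and stage $k$ of $\Pi$ begins. The guards are labelled pause, one main child is labelled $1$, and the others are labelled $0$.
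\item[(M2)] Suppose that $u$ has level $s_i$ with $k!<i<(k+1)!$, and that the rate $\tau$ of stage $k$ at $u$ satisfies $\lfloor i\tau/b\rfloor>\lfloor(i-1)\tau/b\rfloor$. Then the main children join the trunk. Each guard $g$ becomes the root of the module $T(g,J,\Pi^b)$, where $J$ is the block of the plan containing $s_i$.
\item[(M3)] Otherwise we keep just one child, which joins the trunk.
\end{enumerate}
There is no branching below the levels of $I$, so the module has at most $M^{d\#I}$ rays. Each of its vertices lies in the trunk of exactly one module of the recursion. Its distance from the root of that module is its \emph{age}.

An \emph{infinite module} with program $\Pi$ is a limit of rescaled modules $T(v_n,I_n,\Pi_n)$, where the order of $I_n$ tends to infinity and $\Pi_n$ agrees with $\Pi$ in more and more stages.
\end{definition}

\begin{lemma}\label{l:module}
Let $T$ be an infinite module with program $\Pi$.
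\begin{enumerate}
\item The trunk executes $\Pi$, and only countably many rays leave the trunk.
\item If $R=\emptyset$, then the cylinders of the star vertices of the trunk have Hausdorff dimension at least $\val\Pi$, and level $n$ of $T$ has at most $M^{n\val\Pi+o(n)}$ vertices. For $\Pi=\Pi^b$ this bound is uniform in $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Count levels from the root. By Lemma~\ref{l:schedule} we have $s_i\sim i/\theta$. A ray of the trunk uses (M2) at a proportion $\tau_k/b$ of the indices in any part of stage $k$, up to an error of one index. Since $\theta\log_ML=b$, in the trunk $h_n$ is within $o(1)$ of a convex combination of $\tau_{k-1}$ and $\tau_k$ during stage $k$, and equals $\tau_k+o(1)$ at its end. This is uniform over the rays, and remains true if the moves are prescribed. Lemma~\ref{l:dim} shows that the trunk executes $\Pi$. If $R=\emptyset$, it also gives the Hausdorff bound, by prescribing the moves $0,0,\dots$, and the counting bound for the trunk. For $\Pi^b$ the latter is uniform by Lemma~\ref{l:schedule}(3).

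By Lemma~\ref{l:schedule}(2), a module attached to the trunk at level $t$ has at most $M^{o(t)}$ rays, uniformly. The remaining assertions follow.
\end{proof}

\subsection{The proof of Theorem~\ref{t:subsets}}\label{ss:proof}

We still have to move the hosts from $H$ to $K$. Call a host with centres in $K$ \emph{faithful} if all its centres are within distance $\rho$ of a single homothetic copy of $H$, where $\rho$ is the radius at the bottom. Hosts are defined by strict inequalities and $H\in\iH$, so every $w\in X$ is the type of a faithful host.

\begin{lemma}\label{l:point}
There is a point $z\in K$ such that for all $m$ and $\delta>0$ there is a faithful host, whose type is good of order $m$, with root $v$ satisfying $r_v<\delta|c_v-z|<\delta^2$.
\end{lemma}

\begin{proof}
For each $i$ take a faithful host whose type is good of order $i+1$. By \eqref{e:bad} there are good blocks $J_1<\dots<J_5$ of order $i$, and each of them contains a branching level. Take two vertices $u_i,u'_i$ on the first level of $J_5$ whose last common ancestor has its level in $J_3$. If this ancestor has radius $r$, then $6r/M\leq|c_{u_i}-c_{u'_i}|\leq4r$. A branching vertex with level in $J_1$ has radius at most $M\diam K/10$. Since $J_2$ and $J_4$ have length $P_i$, we obtain
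\[
M^{P_i}r_{u_i}\leq|c_{u_i}-c_{u'_i}|\leq M^{-P_i}\diam K.
\]
Along a subsequence both centres converge to some $z\in K$. One of them, say $c_{u_i}$, is at least $M^{P_i}r_{u_i}/2$ away from $z$. For large $i$, choose a good block of order $m$ in $J_5$, and take a corresponding part of the host below $u_i$.
\end{proof}

\begin{theorem}\label{t:subsets}
Let $K\subset\R^d$ be a non-empty compact set, and let $A\subset[0,d]$ have minimum $a$ and maximum $b$. Assume one of the following:
\begin{enumerate}[(i)]
\item $a=0$ and $b<\dim_AK$;
\item $a<\dim_LK$ and $d-1\leq b<\dim_AK$;
\item $b<\dim_LK$.
\end{enumerate}
Then $A=\iR_{\dim}(C)$ for some compact $C\subset K$ if and only if $A$ is analytic (for $\dim_H$, $\lb$, $\ub$), respectively $\Sig$ (for $\dim_P$). If $A$ is analytic, we can also ensure that $\dim_HE=\ub E$ for all $E\in\iM_C$.
\end{theorem}

\begin{proof}
Necessity follows from Theorems~\ref{t:BEK} and~\ref{t:main}. For sufficiency we may assume $b>0$, as otherwise a singleton works. Take programs $\Pi_x$ for $A$ from Lemma~\ref{l:code}, with $R=\emptyset$ if $A$ is analytic. Let $\{x_j\}_{j\geq1}$ be dense in $2^\omega$.

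We first build a separated tree, the \emph{skeleton}. By Lemma~\ref{l:point}, choose faithful hosts whose types are good of order $j=1,2,\dots$, with roots $w_j$. Put $d_j=|c_{w_j}-z|$. We require $d_1\leq1/6$, $d_{j+1}\leq M^{-j}d_j$, and $r_{w_j}\leq d_j/M$. The skeleton has a \emph{spine}, which is a ray with all centres at $z$, starting with radius $d_1$ and passing through every radius $d_j$. At the vertex of radius $d_j$, a path with all centres at $c_{w_j}$ branches off and leads to $w_j$. The radii can be matched by allowing the two edges below each such branching to be exceptional.

Let $I$ be the block of all positions of the $j$th type, and let $p=\max\Lambda(I)\geq\theta P_j-1$. Continue the path from $w_j$ inside the host to a vertex $v$ of level $p+1$, and attach the \emph{top module} $T(v,I,\Pi_{x_j})$. We take $d_j$ so small that, for $j\geq2$, the $j$th branching of the spine has level at least $jP_j$. Then level $n$ of the skeleton has $M^{o(n)}$ vertices.

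Now we \emph{fill} the skeleton. Level by level, we add children with centres in $K$ to each old or new vertex $v$ having fewer than $M^a$ children, until it has exactly $M^a$. The new edges are not exceptional. Separation can be preserved by \eqref{e:room}, since an existing child is closer than $10r_v/M$ to at most one point of a $20r_v/M$-separated set. In case (i) nothing is added. In case (iii), at host vertices above the bottom, we take the new children from the host, which is possible as $L\geq M^a$. Let $C\subset K$ be the set of endpoints of the filled tree.

Let $E\in\iM_C$. Fact~\ref{f:limit} gives vertices $v_n$ and a limit tree $T$ with
\begin{equation}\label{e:sand2}
[T]\cap Q^\circ\subset E\subset[T]\cap Q.
\end{equation}
Let $T^0\subset T$ be the limit of the skeleton, which may be empty. Let $T_E$ consist of the vertices of $T^0$ whose cylinders in $T$ meet $E$. The set $E$ contains a cylinder of $T$ and all degrees are at least $M^a$, so $\dim_HE\geq a$. Outside $T^0$ all degrees equal $M^a$. Counting vertices according to their last ancestor in $T^0$, we see that
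\begin{equation}\label{e:count}
\ub E\leq\max\{a,t\}\quad\text{if level $n$ of $T_E$ has at most $M^{tn+o(n)}$ vertices}.
\end{equation}
So $\dim_HE=\ub E=a$ if the levels of the $v_n$ are bounded, or if $T^0$ has only finitely many rays.

Assume from now on that the levels tend to infinity and $T^0$ has infinitely many rays. Passing to a subsequence, $v_n$ then lies in a top module or at bounded distance above one. Moreover, $v_n$ lies in the corresponding host, and its distance from the bottom tends to infinity.

\begin{claim}\label{c:guard}
Let $v\in T^0$ be a deep enough vertex continued by (M1) or (M2). If the cylinder of a main child of $v$ meets $E$, then $E$ contains the cylinder of a guard of $v$. Here cylinders are taken in $T$.
\end{claim}

\begin{proof}[Proof of the claim]
Fix $e\in E\cap Q^\circ$, put $\eps=\dist(e,\partial Q)$, and assume $r_v<\eps/10$. Let $p\in E$ lie in the cylinder of a main child. Put $\sigma_i=1$ if $p_i<\eps/2$, put $\sigma_i=-1$ if $p_i>1-\eps/2$, and put $\sigma_i=0$ otherwise. We have $\diam[v]<\eps/2$. So if $\sigma=0$, then $[v]\subset Q^\circ$ and any guard works by \eqref{e:sand2}.

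Otherwise $e$ $\sigma$-dominates $p$, so $\sigma\in\Sigma([T])$. This implies $\sigma\in\Sigma$. In case (ii) there is nothing to prove. In cases (i) and (iii), the filled tree below $v_n$ stays in a faithful host down to its bottom. Thus $[T]$ is a limit of subsets of homothetic copies of $H$, and $\Sigma([T])\subset\Sigma$.

Take the guard $g$ provided for $\sigma$ and our main child. The margin is at least $10r_v/M$, and both cylinders lie within $2r_v/M$ of their centres. Hence every point of $[g]$ $\sigma$-dominates $p$, and is closer than $\eps/2$ to $p$. Therefore $[g]\subset Q^\circ$, and $[g]\subset E$ by \eqref{e:sand2}.
\end{proof}

After passing to a subsequence there are two cases.

\emph{Case 1: $v_n$ has bounded age, or lies above a top module.} If the age is bounded, replace $v_n$ by the root of its module. The orders of these modules tend to infinity, as $T^0$ has infinitely many rays. So we may assume that $T^0$ is an infinite module, possibly preceded by a finite path. Its program $\Pi$ is $\Pi^b$ or some $\Pi_x$. The rays of $T$ that do not end up in the trunk give a set of packing dimension at most $a$. By Claim~\ref{c:guard} the trunk satisfies (G), so Lemmas~\ref{l:module} and~\ref{l:values} give
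\[
\dim_PE\in\{a,\val\Pi\}\subset A.
\]

Suppose that $R=\emptyset$. If $E$ contains the cylinder of a star vertex of the trunk, then $\dim_HE=\ub E=\val\Pi$ by Lemma~\ref{l:module} and \eqref{e:count}. If it does not, then Claim~\ref{c:guard} shows that from some fixed stage on all stages are idle at the trunk vertices of $T_E$. These vertices then branch only by (M1), and only finitely many modules are attached to them. So level $n$ of $T_E$ has $M^{o(n)}$ vertices, and $\dim_HE=\ub E=a$.

\emph{Case 2: the age of $v_n$ tends to infinity.} Consider the limit of the trunks containing the vertices $v_n$. At most one of its levels uses (M1). By Lemma~\ref{l:schedule}(3), its level $n$ has at most $M^{bn+o(n)}$ vertices. By Lemma~\ref{l:schedule}(2), every module attached to it is an infinite module with program $\Pi^b$. Summing the uniform bound of Lemma~\ref{l:module}(2) over these modules and using \eqref{e:count}, we get $\ub E\leq b$.

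If $E$ contains the cylinder of a star vertex in the trunk of one of these modules, then $\dim_HE=\ub E=b$. Suppose that it does not. The roots of these modules are star vertices. So by Claim~\ref{c:guard}, no main child of a deep branching vertex of the limit trunk belongs to $T_E$. Hence $T_E$ meets the limit trunk in finitely many paths, and meets only finitely many of the attached modules. In each of these it has $M^{o(n)}$ vertices of level $n$, as in Case~1. Therefore $\dim_HE=\ub E=a$.

This proves $\iR_{\dim}(C)\subset A$ and the last assertion of the theorem. Finally, given $x$, let $v_n$ be the roots of distinct top modules whose parameters tend to $x$. By Fact~\ref{f:limit}(2), a copy of the whole set $[T]$ of a corresponding limit tree is a microset. It contains the cylinder of a star vertex, so its dimension is $\val\Pi_x$ by Case~1 and Lemma~\ref{l:values}. Hence $\iR_{\dim}(C)=A$.
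\end{proof}

\begin{remark}\label{r:open}
In case (ii), the condition $d-1\leq b$ was used only for Claim~\ref{c:guard}, and that claim is trivial when $E$ is replaced by a cylinder of $T$. The set $E\cap Q^\circ$ is a countable union of cylinders, whose dimensions take at most three values. So for $\dim_H$ and $\dim_P$ the conditions $a<\dim_LK$ and $b<\dim_AK$ alone suffice to obtain $\{\dim(E\cap Q^\circ):E\in\iM_C\}=A$.
\end{remark}

\subsection{The case of equal lower and Assouad dimensions}

\begin{theorem}\label{t:regular}
Let $K\subset\R^d$ be compact with $\dim_LK=\dim_AK=s$. A non-empty set $A$ equals $\iR_H(C)$ for some compact $C\subset K$ if and only if $A$ is an analytic subset of $[0,s]$ with a minimum and a maximum.
\end{theorem}

\begin{proof}
Necessity follows from Theorems~\ref{t:ends} and~\ref{t:BEK}. If $\max A<s$, use Theorem~\ref{t:subsets}, and if $A=\{s\}$, take $C=K$. So let $a=\min A<\max A=s$.

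Choose a large $M$ such that $M^a$ is an integer. By \cite[Theorem~2.1]{KRS} there are nested partitions of $K$ in which each part $v$ of generation $n$ has a point $c_v$ with $K\cap B(c_v,M^{-n}/4)\subset v\subset B(c_v,2M^{-n})$. The parts inside a fixed part of generation $1$ form a uniform tree, with radii $2M^{-n}$. Every vertex has at least $M^a$ children and, uniformly, $M^{sm+o(m)}$ descendants $m$ levels below it.

Arrange the levels into blocks and runs as in the proof of Theorem~\ref{t:main}, with $b=s$ and using only the runs of the trees $T^H_{x_j}$. On the levels of $b$-blocks keep all children, and give these levels weight $s$. On the other levels keep exactly $M^a$ children, and give them weight $a$. Let $C$ be the resulting set.

Each microset of $C$ satisfies \eqref{e:sand} with limit trees that share one sequence of weights $y_0,y_1,\dots$, and the indices at which this sequence changes have density zero. Group the levels $m$ at a time, apply Lemma~\ref{l:dim} with base $M^m$, and let $m\to\infty$. It follows that all cylinders, and hence the microset, have Hausdorff dimension $\liminf_n\frac1n\sum_{i<n}y_i$. In the three cases of the proof of Theorem~\ref{t:main} this number is $a$, some $\val\Pi'_x$, and one of $a$ and $s$, respectively. Each $\val\Pi'_x$ is obtained by mapping balls $B(c_v,3r_v)$ onto $Q$, where the vertices $v$ start runs whose parameters tend to $x$.
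\end{proof}

\section{Counterexamples}\label{s:examples}

In this section $K$ is given by a separated tree with root centre $0$, root radius $1/10$, and no exceptional edges. Its non-empty compact subsets correspond to subtrees. The Assouad and lower dimensions of such a subset are the exponential growth rates, in base $M$, of the largest and the smallest number of descendants $n$ levels below a vertex.

\begin{theorem}\label{t:examples}
\leavevmode
\begin{enumerate}
\item There is a compact $K\subset\R$ with $0<\dim_LK<\dim_AK$ such that no compact $C\subset K$ has $\iR_H(C)=\{0,\dim_AK\}$ or $\iR_H(C)=\{\dim_LK\}$.
\item There are a compact $K\subset\R^3$ and numbers $0<a<b$ with $a<\dim_LK$ and $b<\dim_AK$ such that no compact $C\subset K$ has $\iR_H(C)=\{a,b\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M=160$ and $\alpha=\log_M2$.

(1) We use a standard example of a minimal sequence that is not uniquely ergodic. Let $U_0=0$, $V_0=1$, $n_k=2^{k+1}$, and
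\[
U_{k+1}=U_k^{n_k}V_k,\qquad V_{k+1}=V_k^{n_k}U_k.
\]
The densities of the words $U_k$ increase to some $\varrho_1>0$, those of the words $V_k$ decrease to some $\varrho_2$, and $\varrho_2-\varrho_1=\prod_k\frac{n_k-1}{n_k+1}>0$. Let $y=\lim U_k$. A vertex $v$ of level $n$ gets a child at $c_v$, and a second child at $c_v+r_v$ if $y(n)=1$. For every $k$, the sequence $y$ is a concatenation of copies of $U_k$ and $V_k$ in which both occur. So $\dim_LK=\alpha\varrho_1$ and $\dim_AK=\alpha\varrho_2$.

By Theorem~\ref{t:ends} it is enough to show that $\iR_H(K)\subset\iR_H(C)$ whenever $\dim_AC=\dim_AK$ or $\dim_LC=\dim_LK$. Suppose that, for some $k$, every vertex of the tree of $C$ at the start of a copy of $U_k$ loses a descendant within that copy. Both $U_{k+1}$ and $V_{k+1}$ contain $U_k$. So, compared with $K$, the number of descendants drops by a fixed factor in each of these words. This gives $\dim_AC<\dim_AK$ and $\dim_LC<\dim_LK$, a contradiction.

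Hence the tree of $C$ contains full copies of arbitrarily long initial parts of the tree of $K$. Thus every limit tree of the latter is a limit tree of the former. All cylinders of such a limit tree have the same dimension, so Fact~\ref{f:limit} gives $\iR_H(K)\subset\iR_H(C)$.

(2) Call a level \emph{thin} if it equals $i100^k+j$ for some $i,k\geq1$ and $0\leq j<k$. The thin levels have upper density less than $1/50$, and for every $k$, strings of $k$ consecutive thin levels occur with bounded gaps. Vertices are \emph{planar} or not, and the root is planar. A planar vertex $v$ whose level is not thin has $256$ planar children, at
\[
c_v+\tfrac{r_v}{16}(i,-i,j),\qquad0\leq i,j\leq15.
\]
Every other vertex $v$ has two children, at $c_v$ and at $c_v+r_v(1,1,0)$. The first of them is planar if and only if $v$ is, and the second is not planar. Then $\dim_LK\geq\alpha$ and $\dim_AK>7\alpha$. Put $a=\alpha/2$ and $b=7\alpha$. Assuming $\dim_LC=a$ and $\dim_AC=b$, we find a microset of $C$ with Hausdorff dimension in $[2\alpha,4\alpha]$.

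Non-planar subtrees grow only at rate $\alpha$. So for infinitely many $n$, some vertex in the tree of $C$ has at least $M^{6.5\alpha n}$ planar descendants $n$ levels below it. Their centres lie on at most $M^{4\alpha n}$ lines parallel to the third axis, so one line carries at least $M^{2.5\alpha n}$ of them. Apply Lemma~\ref{l:Fu} to these points with $t=2\alpha$, and then Fact~\ref{f:limit}(1) to the doubles of the resulting cubes. We get a limit tree $T$ of the tree of $C$, and a line parallel to the third axis, such that the endpoints of planar rays of $T$ on this line form a set $Z$ with $\dim_HZ\geq2\alpha$. At most $16$ planar children of any vertex have cylinders meeting the line, so $\dim_HZ\leq4\alpha$.

Translate so that the line is the third axis. Then all planar rays end in the plane $x_1+x_2=0$. Let $r$ be the root radius of $T$, and let $W=[0,5r]^2\times J$, where $J$ is the interval of length $5r$ centred at the third coordinate of the root. The endpoints of planar rays in $W$ are exactly the points of $Z$. The other rays give a set of dimension at most $\alpha$. So $\dim_H([T]\cap W)\in[2\alpha,4\alpha]$.

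We check that $[T]$ meets the interior of $W$. Since $\dim_LC>0$, there is a $k$ such that among any $k$ consecutive vertices of a ray of $T$, one has at least two children. So the planar ray to a point $p\in Z$ has a vertex $v$ on a thin level that keeps its non-planar child $g$. We have $|p-c_v|\leq2r_v/M$, and $[g]$ lies within $2r_v/M$ of $c_v+r_v(1,1,0)$. Hence $[g]$ lies in the interior of $W$.

Finally, let $F_n\to[T]$ be the rescaled cylinders of $C$ defining $T$, and let $W_n$ be the closed neighbourhood of $W$ whose radius is the Hausdorff distance between $F_n$ and $[T]$. Then $W_n$ is a cube and $F_n\cap W_n\to[T]\cap W$. For large $n$, the rest of the rescaled set $C$ misses $W_n$ by \eqref{e:sep}. So a homothetic copy of $[T]\cap W$ is a microset of $C$, and its dimension is neither $a$ nor $b$.
\end{proof}

\section{Open problems}\label{s:open}

Our results do not solve Problem~\ref{p:BEK} in the borderline cases, and there the extreme points of $A$ no longer decide the answer. For the set $K$ of Theorem~\ref{t:examples}(1), a proper cylinder together with one further point has lower dimension $0$ and Assouad dimension $\dim_AK$, and yet $\{0,\dim_AK\}$ does not occur.

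\begin{problem}
Given a compact set $K\subset\R$, describe the sets $\iR_H(C)$ for compact $C\subset K$ with $\dim_AC=\dim_AK$.
\end{problem}

For $d\geq2$, Theorem~\ref{t:subsets} also leaves out the range $0<a<\dim_LK\leq b<d-1$. By Remark~\ref{r:open}, any obstruction there with $b<\dim_AK$ comes from the boundary of the cube. Our example of such an obstruction needs three dimensions.

\begin{problem}
Does Theorem~\ref{t:subsets} hold for $d=2$ assuming only $a<\dim_LK$ and $b<\dim_AK$?
\end{problem}

\end{document}
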